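\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
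\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\spin}{\mathrm{spin}}
\renewcommand{\Im}{\mathrm{Im}}

\begin{document}
\title{Values of harmonic forms at special points of hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue on hyperbolic space of Shimura's theorem on CM values of modular forms. The value of a weight $2$ Bianchi cusp form with algebraic Fourier coefficients at an individual special point is an algebraic linear combination of periods of elliptic newforms of weight $4$. These newforms depend only on the point and the level. In every dimension, we relate twisted traces of cuspidal harmonic forms to $L$-values and integrals over totally geodesic cycles, and we prove a reciprocity law for them.
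\end{abstract}

\maketitle

\section{Introduction and statement of results}

By the theory of complex multiplication, the value at a CM point of a modular form with algebraic Fourier coefficients is an algebraic multiple of a period which depends only on the point and the weight, see Shimura \cite{shimura75}. In weight $0$ this is the algebraicity of singular moduli.

On hyperbolic $3$-space $\H^3$, the role of CM points is played by the special points attached to positive definite binary hermitian forms. Building on work of Mizuno and Kumar, Herrero, Imamo\=glu, von Pippich and Schwagenscheidt \cite{twisted} proved that the twisted traces of certain harmonic modular functions $J_\nu$ over these points are integers. In \cite{green} they evaluated double traces of Green's functions, and related traces in higher dimension are studied in \cite{afhi}. The formulas of \cite{twisted, green} concern sums over all special points of a given determinant, weighted at most by a quadratic character. As both papers stress, there has been no theory of complex multiplication on $\H^3$ with which to study the individual points.

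We show that Shimura's theorem has a counterpart on $\H^3$, although there is no complex structure. It applies to every weight $2$ cusp form on $\Gamma_0(\mathfrak n)$, whether or not it is a base change, and to every special point. Periods of elliptic modular forms take the place of the periods of CM elliptic curves. This is the three-dimensional case of a result on hyperbolic spaces of any dimension.

We begin with $\H^3=\{z+rj: z\in\C,\ r>0\}$, in the notation of \cite{twisted}. Let $E=\Q(\sqrt D)$ be an imaginary quadratic field of discriminant $D$, with ring of integers $\mathcal O_D$, different $\mathfrak d_D$ and quadratic character $\chi_D$. Let $\Gamma=\Gamma_0(\mathfrak n)\subseteq\SL_2(\mathcal O_D)$. A \emph{cusp form of weight $2$} for $\Gamma$ is a triple of functions $F=(F^{(2)},F^{(1)},F^{(0)})$ such that
\[
\omega_F=-F^{(2)}dz+F^{(1)}dr+F^{(0)}d\overline z
\]
is $\Gamma$-invariant, closed, coclosed, and rapidly decreasing at all cusps. It has an expansion
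\begin{equation}\label{eq fourier}
F^{(\ell)}(z+rj)=\sum_{0\ne\nu\in\mathfrak d_D^{-1}}a(\nu)\Big(\frac{\nu}{|\nu|}\Big)^{\ell-1}r\widetilde K_\ell(4\pi|\nu|r)\,e(\tr(\nu z)),
\end{equation}
where $(\widetilde K_2,\widetilde K_1,\widetilde K_0)=(-K_1,2iK_0,K_1)$. We say that $F$ has \emph{sign} $\pm$ if $a(-\nu)=\pm a(\nu)$. Every cusp form is the sum of one form of each sign.

A positive definite hermitian matrix $X=\left(\begin{smallmatrix}a&b\\ \overline b&c\end{smallmatrix}\right)$ over $E$ determines a special point and a definite quaternion algebra over $\Q$,
\[
P_X=\frac bc+\frac{\sqrt{\det X}}{c}\,j,\qquad B=\{\gamma\in M_2(E):\gamma X\overline\gamma^t=\det(\gamma)X\}.
\]
The group $B^\times$ fixes $P_X$, just as the multiplicative group of an imaginary quadratic field fixes a CM point. Its finite adelic points $\widehat B^\times$ provide the analogue of a Galois orbit. Let $\cU$ be the group of $u\in\GL_2(\widehat{\mathcal O}_D)$ which are upper triangular modulo $\mathfrak n$ and satisfy $\det u\in\widehat\Z^\times$. By strong approximation, for each $h\in\widehat B^\times$ there is a $\gamma\in\GL_2(E)$ with $\det\gamma\in\Q_{>0}$ and $\gamma h\in\cU$. It is unique up to left multiplication by $\Gamma$.

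\begin{definition}
With $h$ and $\gamma$ as above, put $F_X(h)=(\gamma^*\omega_F)(P_X)$. We view this as a vector in $\C^3$ by means of the basis $-dz,dr,d\overline z$, so that $F_X(1)=F(P_X)$.
\end{definition}

The function $F_X$ records the values of $F$ at the special points $\gamma P_X$. It is a modular form on $\widehat B^\times$ of level $\widehat B^\times\cap\cU$ for the three-dimensional representation of $B^\times/\Q^\times$. By the Jacquet--Langlands correspondence it is a sum of Hecke eigenforms,
\[
F_X=\sum_{f\in\mathcal N}F_{X,f},
\]
where $\mathcal N$ is the finite set of normalized elliptic newforms of weight $4$ and trivial character which occur on $B$ at this level. The set $\mathcal N$ does not depend on $F$. For $f\in\mathcal N$ we define the non-zero periods
\[
\Omega_f^+=\frac{L(f,3)}{\pi^3}=4\int_0^\infty f(iy)y^2\,dy,\qquad \Omega_f^-=\frac{L(f\otimes\chi_D,3)}{\pi^3}.
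\]

\begin{theorem}\label{theorem bianchi}
Let $F$ be a cusp form of weight $2$ and sign $\pm$ for $\Gamma$ whose coefficients $a(\nu)$ are algebraic. For every special point $P_X$ and every $f\in\mathcal N$, the function $F_{X,f}/\Omega_f^\pm$ takes values in $\Qb^3$. In particular,
\[
F^{(\ell)}(P_X)\in\sum_{f\in\mathcal N}\Qb\cdot\Omega_f^\pm\qquad(\ell=0,1,2).
\]
\end{theorem}

Critical $L$-values of elliptic newforms are periods in the sense of Kontsevich and Zagier \cite{kz}, which gives the following.

\begin{corollary}
If $F$ has algebraic Fourier coefficients, then $\pi^3F^{(\ell)}(P)$ is a period for every special point $P$.
\end{corollary}

\begin{example}
Take an elliptic curve over $\Q(i)$ which corresponds to a cuspidal newform $F$, and let $\sum a_mm^{-s}$ be its $L$-function. Then $F$ has sign $+$, and $F^{(1)}(rj)=8ir\sum a_mK_0(2\pi r\sqrt m)$. The point $rj$ is special whenever $r^2\in\Q$. For all such $r>0$ we get
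\[
\sum_{m=1}^\infty a_mK_0(2\pi r\sqrt m)=\sum_{f\in\mathcal N}\alpha_f\int_0^\infty f(iy)y^2\,dy,\qquad\alpha_f\in\Qb,
\]
where $\mathcal N$ depends only on $r$ and on the conductor of the curve.
\end{example}

\begin{remark}
\begin{enumerate}
\item The same period serves for all Bianchi forms of a given sign, over all imaginary quadratic fields. If $f$ has complex multiplication, then $\Omega_f^\pm$ is an algebraic multiple of $(\varpi/\pi)^3$, where $\varpi$ is a period of a CM elliptic curve over $\Qb$. The non-zero entries of $F_{X,f}$ are then transcendental by Schneider's theorem.
\item Ichino's formula \cite{ichino} relates the norm of $F_{X,f}$, for an eigenform $F$, to a central value of a twisted triple product $L$-function. Over totally real algebras, where Shimura varieties are available, the algebraicity of such values was studied by Chen \cite{chen}. We use neither result.
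\end{enumerate}
\end{remark}

We turn to dimension $n\ge3$. Let $V$ be a rational quadratic space of signature $(n,1)$ and $G=\OO(V)$. The hyperboloid $\cD=\{Z\in V_\R:(Z,Z)=-1\}$ consists of two copies of $\H^n$. For a compact open subgroup $\cK\subset G(\A_f)$, the quotient
\[
M_\cK=G(\Q)\backslash(\cD\times G(\A_f))/\cK
\]
is a finite union of arithmetic hyperbolic orbifolds. Fix an integer $1\le k<n/2$ and put $g=n-k$. Let $\cH$ be the space of cuspidal, closed and coclosed $g$-forms $\beta$ on the $M_\cK$ which are multiplied by $(-1)^g$ under $Z\mapsto-Z$. It is a sum of isotypic components $\cH[\Pi]$, where $\Pi$ runs through irreducible representations of $G(\A_f)$.

If $x\in V^g$ spans a positive definite space of dimension $g$ and $h\in G(\A_f)$, then $\{Z\perp x\}\times\{h\}$ projects to a totally geodesic $k$-dimensional \emph{special cycle} in $M_\cK$. It is co-oriented by $x$, so we can integrate the Hodge dual $*\beta$ over it.

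Let $X\in V$ with $N=-(X,X)>0$. The corresponding special point is $P=X/\sqrt N$. Put $W=X^\perp$ and $H=\OO(W)$, and let $\cA$ be the space of smooth functions $\phi:H(\A_f)\to\bigwedge^gW_\C$ with $\phi(\gamma h)=\gamma\phi(h)$ for $\gamma\in H(\Q)$. It is a sum of isotypic components $\cA[\rho]$. The tangent space at $P$ is $W_\R$, so $h\mapsto\beta(P,h)$ lies in $\cA$. We define the \emph{twisted trace}
\[
\tr_\phi(\beta)=\int_{H(\Q)\backslash H(\A_f)}\big(\beta(P,h),\phi(h)\big)\,dh.
\]
Throughout, pairings of this kind are bilinear and compact open subgroups have rational volume. Thus $\tr_\phi(\beta)$ is a finite weighted sum of values at special points. As $\phi$ varies, these traces determine each individual value.

To $\Pi$ and $\rho$ we attach the values of their standard $L$-functions
\[
\Lambda(\Pi)=L^*\big(\tfrac{n+1}2-k,\Pi\big),\qquad\Lambda(\rho)=L^*\big(\tfrac{n+2}2-k,\rho\big).
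\]
The star refers to the normalization \eqref{eq Lstar} of the ramified Euler factors. These definitions apply when the representation is \emph{liftable}, which means that at every prime it occurs in the theta correspondence of genus $g$. Otherwise we put $\Lambda=0$. Finally, let $a=-\frac n2$ for even $n$, and $a=\frac{n+3}2-2k$ for odd $n$.

\begin{theorem}\label{theorem general}
Fix $\Pi$ and $\cK$, and let $\phi\in\cA[\rho]$ have algebraic values. There is a linear combination $C$ of special cycles in $M_\cK$, with algebraic coefficients, such that
\begin{equation}\label{eq main}
\Lambda(\Pi)\,\tr_\phi(\beta)=\pi^aN^{g/2}\Lambda(\rho)\int_C*\beta\qquad\text{for all }\beta\in\cH[\Pi]^\cK.
\end{equation}
Moreover, $C$ satisfies the following reciprocity law. If $\sigma\in\Aut(\C)$ and $\Pi^\sigma$ occurs in $\cH$, then \eqref{eq main} also holds for $(\Pi^\sigma,\rho^\sigma,\phi^\sigma,C^\sigma)$.
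\end{theorem}

\begin{corollary}
Suppose that $\Lambda(\Pi)\neq0$ and $\beta\in\cH[\Pi]^\cK$, and that $*\beta$ has algebraic integrals over all special cycles. Then the individual value at $P$ satisfies
\[
\beta(P,1)\in\frac{\pi^a}{\Lambda(\Pi)}\sum_\rho\Lambda(\rho)\cdot{\textstyle\bigwedge^g}W_{\Qb},
\]
where $\rho$ runs through the finitely many representations in $\cA$ of level $\cK\cap H(\A_f)$.
\end{corollary}

Liftability can always be arranged by a quadratic twist. On the connected components of $M_\cK$, for small $\cK$, such a twist only multiplies $\beta$ by signs.

\begin{proposition}\label{proposition twist}
For every $\Pi$ in $\cH$ there is a quadratic character $\xi$ of $G(\A_f)$, trivial on $G(\Q)$, such that $\Pi\otimes\xi$ is liftable. If $V$ is the space of hermitian $2\times2$ matrices over $E$, then moreover $\Lambda(\Pi\otimes\xi)\ne0$.
\end{proposition}

\begin{remark}
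\begin{enumerate}
\item For $n>3$ we do not prove that $\Lambda(\Pi\otimes\xi)\neq0$ in all cases. By the theorem of Jacquet and Shalika \cite{jacquetshalika}, it holds if $\Pi$ has a transfer to a general linear group whose Arthur parameter has $\SL_2$-blocks of dimension at most $n-2k$. This includes all generic parameters.
\item The proofs need cuspidality. They do not apply to the exponentially growing functions $J_\nu$ of \cite{twisted}, and we make no claim about the individual values of these.
\end{enumerate}
\end{remark}

The idea of the proof is to use the multiplication of Siegel modular forms, for which there is no substitute on $\H^n$. We write $\beta$ as a theta lift of holomorphic Siegel cusp forms of genus $g$, whose Fourier coefficients are cycle integrals of $*\beta$ by Kudla and Millson \cite{km}. At a special point, the lift becomes multiplication by a theta series of weight $1/2$, followed by a theta lift to the definite group $H$. The Rallis inner product formula, applied to both $V$ and $W$, then produces the two $L$-values.

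The splitting of the kernel is one of Kudla's seesaw identities \cite{seesaw}, and its genus one version is used in \cite{green}. The lift of Bianchi forms to holomorphic Siegel forms, together with the use of auxiliary twists, goes back to Harris, Soudry and Taylor \cite{hst}. Its non-vanishing and arithmetic were studied by Takeda \cite{takeda} and Berger \cite{berger}. Our passage from cycle integrals to Fourier coefficients is closely related to Ghate's theorem on Asai $L$-values \cite{ghate}.

Section~\ref{section theta} introduces the theta lifts, and Section~\ref{section rallis} gives a rational form of the inner product formula. Theorem~\ref{theorem general}, Proposition~\ref{proposition twist} and Theorem~\ref{theorem bianchi} are then proved in Sections~\ref{section general}, \ref{section twist} and~\ref{section bianchi}.

\section{Theta lifts}\label{section theta}

Write $\tau=u+iv$ for a point of the Siegel upper half-space of genus $g$, and $v[y]=y^tvy$. For $\kappa\in\frac12\Z$ let $S_\kappa$ be the space of holomorphic Siegel cusp forms of weight $\kappa$ and arbitrary level. We normalize the Petersson product $\langle\cdot,\cdot\rangle$ by dividing by the volume of the quotient. Then $S_\kappa$ is a semisimple unitary representation of the metaplectic group over $\A_f$. The group $\Aut(\C)$ acts on it through the Fourier coefficients. We need two facts, for which see \cite[\S\S9--10]{shimura00}. The forms for a principal congruence subgroup (of level divisible by $4$) have a basis with rational Fourier coefficients, and $\Aut(\C)$ carries subrepresentations of $S_\kappa$ to subrepresentations.

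For $U\in\{V,W\}$ let $\cS_U$ be the Schwartz space of $U(\A_f)^g$, with $\Aut(\C)$ acting on values. For $x\in V_\R^g$, the Kudla--Millson form is the $g$-form on $\cD$ given by
\[
\varphi_{\mathrm{KM}}(x,Z)=2^{g/2}\exp\Big(-\pi\sum_i\big((x_i,x_i)+2(x_i,Z)^2\big)\Big)\,d(x_1,Z)\wedge\dots\wedge d(x_g,Z).
\]
For $\varphi$ in $\cS_V$ or $\cS_W$ we consider the theta series
\begin{align*}
\theta_V(\tau,Z,h;\varphi)&=\sum_{x\in V^g}\varphi(h^{-1}x)\,\varphi_{\mathrm{KM}}(xv^{1/2},Z)\,e^{\pi i\,\tr((x,x)u)},\\
\theta_W(\tau,h;\varphi)&=\sum_{x\in W^g}\varphi(h^{-1}x)\,x_1\wedge\dots\wedge x_g\,e^{\pi i\,\tr((x,x)\tau)}.
\end{align*}
They have weights $\frac{n+1}2$ and $\frac{n+2}2$ in $\tau$. For $\beta\in\cH$ and $\phi\in\cA$ we put
\[
\Theta_\varphi\beta=\int_{G(\Q)\backslash(\cD\times G(\A_f))}\theta_V\wedge*\beta\;dh,\qquad
\Theta_\varphi\phi=\int_{H(\Q)\backslash H(\A_f)}(\theta_W,\phi)\,dh.
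\]
In the opposite direction, a cusp form $\Phi$ of the same weight as $\theta_U$ has the lift
\[
\Theta^*_\varphi\Phi=\langle\Phi,\theta_U(\,\cdot\,;\overline\varphi)\rangle,
\]
which is linear in both $\Phi$ and $\varphi$.

The components of $\beta$ and $\phi$ are cusp forms on $\OO(U)(\A)$ which transform under $\OO(n)$ according to $\bigwedge^g\R^n$. This representation has no non-zero vector fixed by $\OO(n-j)$ if $j<g$, so it does not occur in the functions on $U_\R^j$. Hence \emph{the automorphic representations generated by $\beta$ and $\phi$ have zero theta lift in every genus $j<g$.} By the tower property \cite{rallis}, their lifts in genus $g$ are cuspidal.

\begin{proposition}\label{proposition km}
We have $\Theta_\varphi\phi\in S_{(n+2)/2}$ and $(\Theta_\varphi\phi)^\sigma=\Theta_{\varphi^\sigma}\phi^\sigma$. If $\varphi\in\cS_V$ and $\beta\in\cH$ are $\cK$-invariant, then
\[
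\Theta_\varphi\beta=\sum_{T>0}\Big(\int_{C(T,\varphi)}*\beta\Big)e(\tr(T\tau))\in S_{(n+1)/2}.
\]
Here $C(T,\varphi)$ is a finite linear combination of special cycles in $M_\cK$, and $C(T,\varphi)^\sigma=C(T,\varphi^\sigma)$.
\end{proposition}

\begin{proof}
The claims for $\phi$ follow from the definition of $\theta_W$. The holomorphy and the Fourier expansion of $\Theta_\varphi\beta$ are the theorem of Kudla and Millson \cite{km} for the rapidly decreasing closed form $*\beta$, see also \cite{fm}. The cycle $C(T,\varphi)$ is a sum over the classes of $(x,h)$ with $(x,x)=2T$, weighted by rational multiples of $\varphi(h^{-1}x)$. By cuspidality, only $T>0$ occur.
\end{proof}

Since $V=W\oplus\Q X$, each element of $\cS_V$ is a finite sum of products $\varphi_1\otimes\varphi_2$, with $\varphi_1\in\cS_W$ and $\varphi_2$ a Schwartz function on $\A_f^g$. Let
\[
\vartheta_{\varphi_2}(\tau)=\sum_{y\in\Q^g}\varphi_2(y)e^{\pi iN\tau[y]},
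\]
a holomorphic Siegel modular form of weight $1/2$.

\begin{lemma}\label{lemma seesaw}
For $\Phi\in S_{(n+1)/2}$ and $h\in H(\A_f)$ we have
\[
(\Theta^*_{\varphi_1\otimes\varphi_2}\Phi)(P,h)=2^{g/2}\,\Theta^*_{\varphi_1}(\Phi\,\vartheta_{\varphi_2})(h).
\]
\end{lemma}

\begin{proof}
Write $x_i=w_i+y_iX$ with $w_i\in W$. Then $(x_i,x_i)+2(x_i,P)^2=(w_i,w_i)+Ny_i^2$, and $d(x_i,Z)$ corresponds to $w_i$ at $Z=P$. Therefore
\[
\theta_V(\tau,P,h;\overline\varphi_1\otimes\overline\varphi_2)=2^{g/2}\det(v)^{1/2}\,\theta_W(\tau,h;\overline\varphi_1)\,\overline{\vartheta_{\varphi_2}(\tau)}.
\]
Inserting this into the Petersson product gives the formula.
\end{proof}

\section{The inner product formula}\label{section rallis}

We first compute the archimedean integral. It amounts to a mean value property of harmonic forms. For $Z,Z'\in\H^n$ consider the double form
\[
\mathsf k(Z,Z')=\int_{V_\R^g}\varphi_{\mathrm{KM}}(x,Z)\otimes\varphi_{\mathrm{KM}}(x,Z')\,dx,
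\]
where $dx$ is the Lebesgue measure in an orthonormal basis.

\begin{lemma}\label{lemma archimedean}
There is a constant $\lambda\in\pi^{\lfloor n/2\rfloor-g}\,2^{-(n+1)g/2}\,\Q_{>0}$ such that every closed and coclosed $g$-form $\beta$ on $\H^n$ satisfies
\[
\lim_{R\to\infty}\int_{d(Z,Z')<R}\mathsf k(Z,Z')\wedge*\beta(Z')=\lambda\,\beta(Z).
\]
\end{lemma}

\begin{proof}
Let $t=d(Z,Z')$ and suppose for a moment that $g=1$. In orthonormal coordinates centered at the midpoint of $Z$ and $Z'$ we have
\[
(x,x)+(x,Z)^2+(x,Z')^2=\cosh(t)(x_0^2+x_1^2)+x_2^2+\dots+x_n^2.
\]
Evaluating the Gaussian integral shows that $\mathsf k$ is $(2\pi)^{-1}2^{-(n+1)/2}$ times parallel transport, scaled by $\cosh^{-2}t$ in the radial direction and by $\cosh^{-1}t$ in the other directions. These are the scaling factors of the Klein coordinates $y=\tanh(t)\,\zeta$, $\zeta\in S^{n-1}$, centered at $Z$. For general $g$ we take exterior powers and find
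\[
\mathsf k(Z,Z')=g!\,(2\pi)^{-g}\,2^{-(n+1)g/2}\sum_{|I|=g}dy_I\big|_{y=0}\otimes dy_I.
\]
So we must compare the Euclidean average of the coefficients of $\omega=*\beta$ over a Klein ball with $\omega(0)$.

Both are $\OO(n)$-equivariant in $\omega$, so we may replace $\omega$ by its $\bigwedge^k\R^n$-isotypic part. The radial homotopy gives a primitive of the same type without $dt$-component. Since $\bigwedge^{k-1}\R^{n-1}$ occurs exactly once in $\bigwedge^k\R^n$, the restriction of this primitive to the sphere of radius $t$ is $\iota_\zeta\epsilon(t)$, where $\epsilon(t)$ is a constant $k$-form. Such $(k-1)$-forms on $S^{n-1}$ are coclosed with Laplace eigenvalue $k(n-k)$. As $\omega$ is coclosed, we get
\[
\big(\sinh^{n+1-2k}(t)\,\epsilon'\big)'=k(n-k)\sinh^{n-1-2k}(t)\,\epsilon.
\]
The exponents at $t=0$ are $k$ and $k-n$, and the regular solution is
\begin{equation}\label{eq spherical}
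\epsilon(t)=\tfrac1k\tanh^k(t)\,b(\tanh^2t)\,\omega(0),\qquad b(w)={}_2F_1\big(\tfrac k2,\tfrac{k+1}2;\tfrac n2+1;w\big).
\end{equation}
With $b$ replaced by $1$, this would be a primitive of the constant form $\omega(0)$. By Stokes' theorem, the average of $\omega$ over the ball $|y|<\varrho$ is therefore $b(\varrho^2)\omega(0)$. Gauss's formula gives
\[
b(1)=\frac{\Gamma(\frac n2+1)\Gamma(\frac{n+1}2-k)}{\Gamma(\frac g2+1)\Gamma(\frac{g+1}2)}\in\Q_{>0},
\]
and the volume of the unit ball lies in $\pi^{\lfloor n/2\rfloor}\Q_{>0}$.
\end{proof}

For the rest of this section, $(U,\Pi)$ stands for either $(V,\Pi)$ or $(W,\rho)$. Put
\[
m=\dim U,\qquad s_U=g+1-\frac m2,\qquad d_U(s)=\prod_{j=0}^{\lfloor m/2\rfloor-1}\zeta(2s+2g-2j),
\]
and let $d_p(s)$ be the Euler factor of $d_U(s)$ at $p$. We say that $\Pi_p$ \emph{occurs in genus $j$} if it is a quotient of the Schwartz space of $U(\Q_p)^j$. This property is preserved by $\Aut(\C)$ and by increasing $j$.

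Fix an integral lattice $L_U\subset U$. Let $S$ be the set of primes which divide $2\det L_U$ or at which $\Pi$ is ramified. Let $L_p(s,\Pi)$ be the standard $L$-factor of Lapid and Rallis \cite{lr}, and let $e_p\geq 0$ be the order of its pole at $s_U$. We define
\begin{equation}\label{eq Lstar}
L^*(s,\Pi)=\prod_{p\notin S}L_p(s,\Pi)\prod_{p\in S}(1-p^{s_U-s})^{-e_p}.
\end{equation}
For tempered $\Pi$ this is just the partial $L$-function $L^S(s,\Pi)$. Recall that $\Lambda(\Pi)=L^*(s_U,\Pi)$ for liftable $\Pi$. We also put
\[
c_V=\frac{\pi^{\lfloor n/2\rfloor-g}}{(2^{n+1}|\det L_V|)^{g/2}\,d_V(0)},\qquad c_W=\frac{\pi^{-g}}{(2^{n}\det L_W)^{g/2}\,d_W(0)}.
\]
The quotient $d_V(0)/d_W(0)$ is $1$ for even $n$ and $\zeta(n+1-2k)$ for odd $n$. Moreover, $|\det L_V|/\det L_W$ is $N$ times a rational square. Hence
\begin{equation}\label{eq constants}
2^{g/2}c_W/c_V\in\pi^aN^{g/2}\,\Q^\times.
\end{equation}

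\begin{proposition}\label{proposition rallis}
Let $\Pi$ be liftable. Then $\Lambda(\Pi)$ is finite, and there is a surjective map
\[
A_\Pi:\cS_U\otimes\cS_U\longrightarrow\Pi\otimes\Pi^\vee\subset\mathrm{End}(\Pi),
\]
equivariant for both actions of $\OO(U)(\A_f)$, such that
\begin{equation}\label{eq rallis}
\Theta^*_{\varphi'}\Theta_\varphi=c_U\,\Lambda(\Pi)\,A_\Pi(\varphi,\varphi')
\end{equation}
on the $\Pi$-isotypic component of $\cH$ or $\cA$. It depends only on the abstract representation $\Pi$, and $A_\Pi(\varphi,\varphi')^\sigma=A_{\Pi^\sigma}(\varphi^\sigma,\varphi'^\sigma)$ for all $\sigma\in\Aut(\C)$.
\end{proposition}

\begin{proof}
It suffices to work inside one irreducible cuspidal representation $\widetilde\Pi=\Pi_\infty\otimes\Pi$ which contributes to $\cH$ or $\cA$. Its lifts in genus less than $g$ vanish. By the theorems of M\oe glin \cite{moeglin} and Jiang and Soudry \cite{js}, the lift back to $\OO(U)$ of its genus $g$ lift is then zero or $\widetilde\Pi$. So the composite of the two lifts is an operator on $\widetilde\Pi$, and it is determined by inner products of theta lifts.

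Since $m-1<2g\le2(m-1)$, these are given by the Rallis inner product formula of Gan, Qiu and Takeda \cite[\S11]{gqt}, which states the following. Suppose that all local lifts of $\widetilde\Pi$ are non-zero. Then the complete standard $L$-function is holomorphic at $s_U$. For Schwartz functions $\psi,\psi'$ on $U(\A)^g$, the composite of the two lifts is, up to a rational constant, the value at $s=0$ of the doubling integral
\[
Z(s)=\int_{\OO(U)(\A)}\Big(\int_{U(\A)^g}\psi(h^{-1}x)\psi'(x)\,dx\Big)\Delta(h)^s\,\widetilde\Pi(h)\,dh=\prod_vZ_v(s).
\]
Here $dx$ is the Tamagawa measure, $dh$ is the measure used in the lift, and $\Delta=\prod\Delta_v$ is the function by which the Siegel--Weil section is extended in $s$. For a prime $p$, the function $\Delta_p$ is bounded, takes values in $p^\Z$, and has compact open level sets. We factor $dx$ so that $(L_U\otimes\Z_p)^g$ has volume $1$ for all $p$. Its real component is then $|\det L_U|^{-g/2}$ times the orthonormal measure.

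\emph{The real place.} Let $U=V$ and $t=d(Z,\pm hZ)$, so that $\Delta_\infty(h)\asymp e^{-t}$. By \eqref{eq spherical}, the matrix coefficients of $\Pi_\infty$ on the type $\bigwedge^g\R^n$ are $O(e^{-kt})$. Hence all its coefficients on $\OO(n)$-finite vectors are $O(e^{(\varepsilon-k)t})$. Those of the Weil representation are $O(e^{-gt})$, and the volume grows like $e^{(n-1)t}$. As $g+k=n$, the integral $Z_\infty(s)$ converges absolutely near $s=0$. After summing over the components of $\varphi_{\mathrm{KM}}$, Lemma~\ref{lemma archimedean} shows that $Z_\infty(0)$ acts on $\beta$ by $\lambda|\det L_V|^{-g/2}$. For $U=W$, the Gaussian integral gives the scalar $g!\,(4\pi)^{-g}(2^n\det L_W)^{-g/2}$.

In both cases the scalar is non-zero, so the local lift of $\Pi_\infty$ is non-zero and the formula applies. Local $L$-factors have no zeros, so $\Lambda(\Pi)$ is finite.

\emph{The finite places.} The operator $Z_p(s)$ is a rational function of $p^{-s}$, and $Z_p(s)/L_p(s_U+s,\Pi)$ is holomorphic \cite{lr,yamana}. Its value at $s=0$ is equivariant in $(\varphi_p,\varphi'_p)$. It is not identically zero if and only if $\Pi_p$ occurs in genus $g$ \cite[\S11]{gqt}. For unramified data, $Z_p(s)$ is $L_p(s_U+s,\Pi)/d_p(s)$ times the spherical projector. We put
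\[
A_p=\begin{cases}\lim_{s\to0}d_p(s)(1-p^{-s})^{e_p}Z_p(s),&p\in S,\\ \lim_{s\to0}d_p(s)L_p(s_U+s,\Pi)^{-1}Z_p(s),&p\notin S.\end{cases}
\]
Then \eqref{eq rallis} holds with $A_\Pi$ a non-zero rational multiple of $\bigotimes_pA_p$, the multiple being independent of $\Pi$. The image of $A_\Pi$ is a non-zero submodule of the irreducible module $\Pi\otimes\Pi^\vee$, so $A_\Pi$ is surjective.

Each coefficient of $Z_p(s)$, as a Laurent series in $p^{-s}$, is an integral over a compact set, and hence a finite sum with rational weights. Thus the rational function $Z_p$ is $\Aut(\C)$-equivariant in $(\Pi_p,\varphi_p,\varphi_p')$. Taking unramified data, the same follows for $L_p(s_U+s,\Pi)$ when $p\notin S$. Finally, $e_p$ is the largest order of a pole of $Z_p$ at $s=0$, so it is the same for $\Pi$ and $\Pi^\sigma$. This proves the last claim.
\end{proof}

If $\Pi$ is not liftable, then $\Theta_\varphi$ vanishes on its isotypic component for every $\varphi$. Since $\Theta^*_{\overline\varphi}$ is the adjoint of $\Theta_\varphi$, we obtain in all cases
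\begin{equation}\label{eq nonvanishing}
\Lambda(\Pi)\ne0\iff\text{some $\Theta_\varphi$ is non-zero on the $\Pi$-isotypic component.}
\end{equation}

\section{Twisted traces of harmonic forms - Proof of Theorem~\ref{theorem general}}\label{section general}

The product $\Phi\,\vartheta_{\varphi_2}$ in Lemma~\ref{lemma seesaw} need not be a theta series. We therefore need the following statement for arbitrary cusp forms.

\begin{proposition}\label{proposition definite}
For $\Psi\in S_{(n+2)/2}$ and $\varphi\in\cS_W$ we have
\[
\Theta^*_\varphi\Psi=c_W\sum_\rho\Lambda(\rho)\,R_\rho(\Psi,\varphi),
\]
where $R_\rho(\Psi,\varphi)\in\cA[\rho]$ and $R_\rho(\Psi,\varphi)^\sigma=R_{\rho^\sigma}(\Psi^\sigma,\varphi^\sigma)$ for all $\sigma\in\Aut(\C)$. In particular, $R_\rho(\Psi,\varphi)$ has algebraic values if $\Psi$ and $\varphi$ are algebraic.
\end{proposition}

\begin{proof}
Let $\cT\subseteq S_{(n+2)/2}$ be the span of all $\Theta_\varphi\phi$. It is a subrepresentation, and it is stable under $\Aut(\C)$ by Proposition~\ref{proposition km}. Its orthogonal complement $\cT^\perp$ is the common kernel of the maps $\Theta^*_\varphi$. We claim that $\cT^\perp$ is also stable under $\Aut(\C)$.

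Since $W$ is anisotropic, the Siegel--Weil formula identifies the integral over $H(\Q)\backslash H(\A)$ of a theta series of genus $2g$ with a value of a Siegel Eisenstein series, see \cite{kr} and \cite[\S7]{gqt}. Hence $\|\Theta^*_\varphi\Psi\|^2$ is a value of the doubling zeta integral of $\Psi$. By unfolding, this zeta integral depends only on the matrix coefficient $y\mapsto\langle y\Psi,\Psi\rangle$ on the adelic metaplectic group. All irreducible subrepresentations of $S_{(n+2)/2}$ have the same archimedean component. So if two of them are isomorphic and one lies in $\cT^\perp$, then so does the other. Thus $\cT$ and $\cT^\perp$ have no constituent in common, and $\cT^\perp$ is the only subrepresentation complementary to $\cT$. Since $(\cT^\perp)^\sigma$ is another such complement, the claim follows.

Now write $\Psi=\Psi_0+\sum_i\Theta_{\varphi_i}\phi_i$ with $\Psi_0\in\cT^\perp$, and let $\phi_{i,\rho}$ be the $\rho$-component of $\phi_i$. By Proposition~\ref{proposition rallis}, the formula holds with
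\[
R_\rho(\Psi,\varphi)=\sum_iA_\rho(\varphi_i,\varphi)\phi_{i,\rho}
\]
if $\Lambda(\rho)\neq0$, and with $R_\rho=0$ otherwise. In the first case the formula itself shows that $R_\rho$ is independent of the chosen decomposition. By \eqref{eq nonvanishing} and Proposition~\ref{proposition km}, $\Lambda(\rho)$ vanishes if and only if $\Lambda(\rho^\sigma)$ does. By the claim, $\Psi^\sigma=\Psi_0^\sigma+\sum_i\Theta_{\varphi_i^\sigma}\phi_i^\sigma$ is a decomposition of the same kind. The equivariance of $R_\rho$ now follows from that of $A_\rho$.

Finally, $\rho$ is defined over a number field, because $\cA$ is admissible and has a rational structure. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem general}]
If $\Pi$ is not liftable, take $C=0$. Otherwise, note that cuspidal harmonic forms inject into the cohomology of $M_\cK$ \cite{borel}, so $\Pi$ is defined over a number field. By Proposition~\ref{proposition rallis} there are finitely many $\cK$-invariant $\varphi_j,\varphi_j'\in\cS_V$ with algebraic values such that $\sum_jA_\Pi(\varphi_j,\varphi_j')$ is the identity on $\Pi^\cK$. Then
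\begin{equation}\label{eq inversion}
c_V\,\Lambda(\Pi)\,\beta=\sum_j\Theta^*_{\varphi_j'}\Theta_{\varphi_j}\beta\qquad\text{for all }\beta\in\cH[\Pi]^\cK.
\end{equation}
The same identity holds for $\Pi^\sigma$, with the functions $\varphi_j^\sigma$ and $\varphi_j'^\sigma$.

The $\varphi_j$ have finitely many conjugates, so all the Siegel forms which occur lie in the space of cusp forms for one principal congruence subgroup. Choose finitely many indices $T$ whose Fourier coefficients form a coordinate system on this space. The dual basis $\Phi_T$ has rational Fourier coefficients, and Proposition~\ref{proposition km} gives
\[
\Theta_{\varphi_j}\beta=\sum_T\Phi_T\int_{C(T,\varphi_j)}*\beta.
\]
Write $\varphi_j'=\sum_i\varphi_{1,ij}\otimes\varphi_{2,ij}$ with algebraic factors. We evaluate \eqref{eq inversion} at $(P,h)$, apply Lemma~\ref{lemma seesaw} and Proposition~\ref{proposition definite}, and pair with $\phi$. Irreducible representations of orthogonal groups are self-dual \cite[Chapter~4]{mvw}, so only the $\rho$-component contributes. We find
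\[
c_V\,\Lambda(\Pi)\,\tr_\phi(\beta)=2^{g/2}c_W\,\Lambda(\rho)\sum_{j,T}b_{j,T}\int_{C(T,\varphi_j)}*\beta,
\]
where
\[
b_{j,T}=\sum_i\int_{H(\Q)\backslash H(\A_f)}\big(R_\rho(\Phi_T\,\vartheta_{\varphi_{2,ij}},\varphi_{1,ij}),\phi\big)\,dh.
\]
These numbers are algebraic, and conjugating all the data by $\sigma$ replaces them by $b_{j,T}^\sigma$. In view of \eqref{eq constants}, a fixed rational multiple $C$ of $\sum b_{j,T}\,C(T,\varphi_j)$ satisfies both \eqref{eq main} and the reciprocity law.
\end{proof}

\section{Quadratic twists - Proof of Proposition~\ref{proposition twist}}\label{section twist}

Let $j(\Pi_p)$ be the smallest genus in which $\Pi_p$ occurs. The conservation relation of Sun and Zhu \cite{sz} states that
\begin{equation}\label{eq conservation}
j(\Pi_p)+j(\Pi_p\otimes\det)=n+1.
\end{equation}
Choose a prime $q\notin S$ and an even quadratic Dirichlet character $\chi$ which is ramified at $q$. If $\spin$ denotes the spinor norm, then $\chi\circ\spin$ is a character of $G(\A_f)$ which is trivial on $G(\Q)$. Put $\Pi'=\Pi\otimes(\chi\circ\spin)$.

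We claim that both $\Pi_q'$ and $\Pi_q'\otimes\det$ occur in genus $g$. Let $w$ be the Witt index of $V(\Q_q)$, and let $V_0$ be its anisotropic kernel, which has dimension at most $2$. Since $\Pi_q$ is unramified, the cuspidal support of either representation consists of $w$ ramified characters of $\GL_1$ and a character $\epsilon$ of $\OO(V_0)$. By Kudla's theorem on cuspidal supports \cite{kudla}, occurrence in a genus less than $w+j(\epsilon)$ would force one of the $w$ characters to be a power of the absolute value.

If $\dim V_0\le1$, then $w\ge n/2$. If $\dim V_0=2$, then $w=(n-1)/2$, and every unit of $\Z_q$ is a spinor norm from $\SO(V_0)$. Hence $\epsilon\ne1$ and $j(\epsilon)\ge1$. In all cases both first occurrences are at least $n/2$, and so at least $k+1$. By \eqref{eq conservation} both are at most $n-k=g$, as claimed.

Let $\Sigma$ be the set of primes at which $\Pi_p'$ does not occur in genus $g$. It is finite, by the unramified computation recalled in Section~\ref{section rallis}. For $p\in\Sigma$, the representation $\Pi'_p\otimes\det$ occurs in genus $g$, by \eqref{eq conservation} and $2g\ge n+1$. After adding $q$ to $\Sigma$ if necessary, we may assume that $|\Sigma|$ is even. Then
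\begin{equation}\label{eq xi}
\xi=(\chi\circ\spin)\prod_{p\in\Sigma}{\det}_p
\end{equation}
is trivial on $G(\Q)$, and $\Pi\otimes\xi$ is liftable.

Now let $V$ be the space of hermitian matrices over $E$, with $(x,x)=-2\det x$. The action $x\mapsto\gamma x\overline\gamma^t/\det\gamma$ identifies $\SO(V)$ with $\{\gamma\in\GL_2(E):\det\gamma\in\Q^\times\}/\Q^\times$, and the spinor norm with $\det\gamma$. The partial standard $L$-function of $\Pi\otimes\xi$ is a partial Asai $L$-function of a unitary cuspidal representation of $\GL_2$ over $E$, see \cite{hst,takeda}. By Shahidi \cite[Theorem~5.1]{shahidi}, it has no zero at $s_V=1$. Hence $\Lambda(\Pi\otimes\xi)\ne0$. \qed

\section{Bianchi cusp forms - Proof of Theorem~\ref{theorem bianchi}}\label{section bianchi}

We keep the space $V$ of hermitian matrices, so that $n=3$, $k=1$ and $g=2$. We identify $z+rj\in\H^3$ with
\[
Z=\frac1{\sqrt2\,r}\begin{pmatrix}|z|^2+r^2&z\\ \overline z&1\end{pmatrix}\in\cD.
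\]
Then $P=P_X$ and $\SO(W)=B^\times/\Q^\times$. Write $z=z_1+iz_2$, and call the coefficient of $r^{-2}dz_1\wedge dz_2$ the \emph{horizontal part} of a $2$-form. By \eqref{eq fourier}, the horizontal part of $*\omega_F$ is
\begin{equation}\label{eq horizontal}
2i\sum_{\nu\neq0}a(\nu)\,r^2K_0(4\pi|\nu|r)\,e(\tr(\nu z)).
\end{equation}

\begin{lemma}\label{lemma fourier}
Let $\Phi\in S_2$ have algebraic Fourier coefficients, and let $\varphi\in\cS_V$ have algebraic values. For $\nu\ne0$, the coefficient of $e(\tr(\nu z))$ in the horizontal part of $\pi^3(\Theta^*_\varphi\Phi)(Z,1)$ is an algebraic multiple of $r^2K_0(4\pi|\nu|r)$.
\end{lemma}

\begin{proof}
Write the entries of $x\in V^2$ as column vectors $a,c\in\Q^2$ and $b\in E^2$. Then $(x,Z)=(y-a)/(\sqrt2\,r)$, where $y=\tr(b\overline z)-c(|z|^2+r^2)$. With $b'=b-cz$, the horizontal part of $\theta_V(\tau,Z,1;\overline\varphi)$ is
\[
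4\det(v)^{1/2}\sum_{a,b,c}\overline\varphi(a,b,c)\,\Im(\overline{b_1'}b_2')\,e(\overline b^t\tau b-a^t\tau c)\,e^{-\pi v[a-y]/r^2}.
\]
Poisson summation in $a$ turns this into $4r^2\sum_{(c,d)\in\Q^4}\theta_{c,d}$, where
\[
\theta_{c,d}=e^{-\pi r^2v^{-1}[\tau c+d]}\sum_b\psi(b,c,d)\,\Im(\overline{b_1'}b_2')\,e\big(\overline b^t\tau b-y^t(\tau c+d)\big)
\]
for a Schwartz function $\psi$ with algebraic values. This is the mixed model of the Weil representation \cite{rallis}. In it, $\Sp_4(\Z)$ permutes the terms $\theta_{c,d}$ through its linear action on $(c,d)$, and replaces $\psi$ by finitely many other functions with algebraic values.

The term $\theta_{0,0}$ does not depend on $z$. Every other $(c,d)$ is equivalent under $\Sp_4(\Z)$ to $c=0$, $d=(\delta,0)^t$ with $\delta\in\Q_{>0}$, whose stabilizer is the Jacobi group. Putting $t=\det(v)/v_{22}$, the corresponding term is
\[
e^{-\pi r^2\delta^2/t}\sum_{b_1\ne0}e(-\delta\,\tr(\overline b_1z))\,\Upsilon_{b_1}(\tau),\qquad\Upsilon_{b_1}(\tau)=\sum_{b_2}\psi(b,0,d)\,\Im(\overline b_1b_2)\,e(\overline b^t\tau b).
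\]
We unfold the Petersson integral, which is allowed since $\Phi$ is cuspidal. Only the finitely many terms with $\delta\overline b_1=\nu$ contribute to the $\nu$-th coefficient. The volume of a Siegel modular threefold lies in $\pi^3\Q$. So it suffices to show that
\begin{equation}\label{eq unfolded}
\int\Phi'(\tau)\,\overline{\Upsilon_{b_1}(\tau)}\,e^{-\pi r^2\delta^2/t}\,\frac{du\,dv}{\det v}\in\Qb\cdot K_0(4\pi|\nu|r).
\end{equation}
Here the integral is over the quotient by a congruence subgroup of the Jacobi group, and $\Phi'$ is a translate of $\Phi$ under $\Sp_4(\Z)$, which again has algebraic coefficients.

Put $\mu=|b_1|^2$ and $e_\alpha(\tau)=e(\mu(\tau_{11}+2\alpha\tau_{12}+\alpha^2\tau_{22}))$. Substituting $b_2=b_1(\alpha+\alpha'\sqrt D)$ with $\alpha,\alpha'\in\Q$ gives $\Upsilon_{b_1}=\sum_\alpha e_\alpha\,\vartheta_\alpha(\tau_{22})$, where the $\vartheta_\alpha$ are unary theta series of weight $3/2$. By the theta decomposition of Jacobi forms, the part of $\Phi'$ with $T_{11}=\mu$ is $\sum_\alpha e_\alpha\,f_\alpha(\tau_{22})$, where the $f_\alpha$ are cusp forms of weight $3/2$. Both families are periodic in $\alpha$ and have algebraic coefficients. Integration over $u_{11}$ and $u_{12}$ leaves only the diagonal terms, and
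\[
|e_\alpha|^2=e^{-4\pi\mu t}\,e^{-4\pi\mu(v_{12}+\alpha v_{22})^2/v_{22}}.
\]
The sum over $\alpha$ in a residue class unfolds the $v_{12}$-integral to $\R$, where it equals $\sqrt{v_{22}/(4\mu)}$. Thus the integral in \eqref{eq unfolded} is an algebraic linear combination of the products
\[
\int_0^\infty e^{-4\pi\mu t-\pi r^2\delta^2/t}\,\frac{dt}t\ \cdot\int f_\alpha\overline{\vartheta_\alpha}\,v_{22}^{-1/2}\,du_{22}\,dv_{22},
\]
the second integral being over a modular curve. The first factor is $2K_0(4\pi|\nu|r)$. The series $\vartheta_\alpha$ is the image under $\xi_{1/2}$ of a harmonic Maass form whose holomorphic parts have algebraic coefficients \cite{zwegers,bs}. By \cite[Proposition~3.5]{bf}, the second factor is a finite sum of products of these coefficients with coefficients of $f_\alpha$ at the cusps. Hence it is algebraic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem bianchi}]
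We first pass to the space $\cH$. Let $\chi_0=1$ for the sign $+$ and $\chi_0=\chi_D$ for the sign $-$, and let $\eta=\chi_0\circ\spin$ on $G(\A_f)$. Define $\cK=\prod\cK_p$ as follows. If $p$ divides $2D$ or the norm of $\mathfrak n$, then $\cK_p$ is the image of $\cU_p$. Otherwise $\cK_p$ is the full stabilizer of the lattice of integral hermitian matrices. The group $G(\Q)\cap\cK$ is generated by the images of $\Gamma$ and $\left(\begin{smallmatrix}-1&0\\0&1\end{smallmatrix}\right)$. The latter element acts as $z\mapsto-z$ followed by $Z\mapsto-Z$, and $\eta$ takes the value $\pm1$ on it.

Let $\cH_\eta$ be the space of $\beta\in\cH$ on which $\cK$ acts through $\eta$. The rule $*\omega_F=\beta(\cdot,1)$ maps $\cH_\eta$ to the cusp forms $F$ of sign $\pm$ for $\Gamma$. It is surjective, as one sees by extending $*\omega_F$ by zero outside $\cD\times G(\Q)\cK$. The definition of $F_X$ gives
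\begin{equation}\label{eq dictionary}
\beta(P,h)=\chi_0(\det h)\,{*F_X(h)}\qquad(h\in\widehat B^\times).
\end{equation}

The forms $\beta$ for which $*\beta$ has algebraic integrals over all closed geodesics and all geodesics joining cusps constitute a $\Qb$-structure on $\cH$. This is the Eichler--Shimura--Harder isomorphism together with the Manin--Drinfeld principle, see \cite{harder,hida}. The structure is stable under $G(\A_f)$. Hence $\cH_\eta$ has a basis of such forms, each lying in a single $\cH[\Pi]$.

Let $\beta$ be a member of this basis, and choose $\xi$ for $\Pi$ as in \eqref{eq xi}. The form $\xi\beta$ lies in $\cH[\Pi\otimes\xi]$ and still has algebraic integrals. By Proposition~\ref{proposition twist}, the constant $c=\pi^3c_V\Lambda(\Pi\otimes\xi)$ is non-zero. By \eqref{eq inversion} and Proposition~\ref{proposition km},
\begin{equation}\label{eq lift}
c\,\xi\beta=\pi^3\sum_j\Theta^*_{\varphi_j'}\Phi_j
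\end{equation}
with algebraic $\varphi_j'\in\cS_V$ and $\Phi_j\in S_2$. Let $F'$ be the Bianchi form attached to $c\beta$. Since $\xi(1)=1$, Lemma~\ref{lemma fourier} and \eqref{eq horizontal} show that $F'$ has algebraic Fourier coefficients.

Next we evaluate \eqref{eq lift} at $P$. By Lemma~\ref{lemma seesaw} and Proposition~\ref{proposition definite}, the $\rho$-component of $(c\,\xi\beta)(P,\cdot)$ is $\pi^3c_W\Lambda(\rho)$ times a function with algebraic values. The restriction of $\rho$ to $\widehat B^\times$ corresponds to a newform $f_\rho$ of weight $4$, and $\rho$ is tempered. Since $d_W(0)=\zeta(4)$, we get
\[
\pi^3c_W\Lambda(\rho)\in\Qb\cdot\pi^{-3}L(f_\rho,3).
\]
On $\widehat B^\times$ the character $\xi$ equals $\chi\circ\det$. By \eqref{eq dictionary}, the component $F'_{X,f}$ therefore comes from those $\rho$ for which $f_\rho$ is the newform attached to $f\otimes\chi\chi_0$. As $\chi$ is even, Shimura's theorem on critical values \cite{shimura77} gives $L(f_\rho,3)\in\Qb\cdot L(f\otimes\chi_0,3)$. The Hodge star at $P$ and the basis $-dz,dr,d\overline z$ are defined over $\Qb$. Hence $F'_{X,f}/\Omega_f^\pm$ has algebraic values.

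As $\beta$ runs through the basis, the forms $F'$ span the cusp forms of sign $\pm$ over $\C$. They have algebraic Fourier coefficients, and these coefficients determine a cusp form. So every $F$ with algebraic coefficients is a $\Qb$-linear combination of them, and the theorem follows.
\end{proof}

\end{document}
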